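\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}

\title{Special positions of frameworks\\ on fixed and expanding spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every graph we determine all the irreducible algebraic conditions on the joints that lower the rank of the rigidity matrix in the plane, on the sphere, or on a uniformly expanding sphere. The answer is combinatorial, and extends Laman's theorem from generic realisations to the generic realisations in an arbitrary hypersurface. In particular we factorise the pure condition of every minimally rigid graph in the plane, and show that it is irreducible exactly when the graph has no proper rigid subgraph on three or more vertices. This settles a problem going back to White and Whiteley (1983). We also show that, with one exception, a single condition never turns a generically rigid spherical framework into a mechanism.
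\end{abstract}

\section{Introduction}

A \emph{framework} $(G,p)$ puts a joint $p_v$ at each vertex of a finite simple graph $G=(V,E)$ and a bar along each edge. In the plane and on the sphere, Laman's theorem \cite{Lam} decides rigidity when $p$ is generic. Nixon, Schulze, Tanigawa and Whiteley \cite{NSTW} extended it to spheres whose radius may change. The toys that motivated their work, such as the Hoberman sphere, are far from generic, and they point out that special positions can destroy the rigidity predicted by their counts. The first question about such positions is which \emph{single} conditions on the joints have this effect.

White and Whiteley \cite{WW83} showed that the infinitesimally flexible realisations of a minimally rigid graph are the zeros of one polynomial, its \emph{pure condition}, and that rigid subgraphs contribute factors to it. The converse problem goes back to their paper: in the plane, is the pure condition irreducible when there is no proper rigid subgraph on three or more vertices? They proved the analogue for body-bar frameworks \cite{WW87}, and Penne \cite{Pen} studied the bar-joint case, but to our knowledge it has remained open. Particular conditions are well understood. Bolker and Roth \cite{BR} treated complete bipartite frameworks on a conic, and Jackson and Jord\'an \cite{JJcol} characterised rigidity with three collinear joints. The singular positions of Assur graphs are studied in \cite{SSW}.

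Our first main result (Theorem \ref{thm:fixed}) treats all graphs and all conditions at once. A simple merging procedure breaks a graph into indecomposable body-and-pin structures. Each of these contributes exactly one irreducible condition, and there are no others. This gives the complete factorisation of the pure condition, and the irreducibility statement above (Corollary \ref{cor:pure}). It also identifies the graphs for which any two infinitesimally rigid realisations can be joined through such realisations (Corollary \ref{cor:real}).

Our second main result (Theorem \ref{thm:exp}) is the corresponding classification on the expanding sphere. There an independent graph has no special condition at all, while a graph with a unique circuit acquires exactly one new condition. Finally, Theorem \ref{thm:mech} shows that a generically rigid spherical framework needs at least two conditions to move continuously, apart from one exception involving four concyclic joints.

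The main tool is the variety of all pairs consisting of a realisation and an infinitesimal motion. Its dimension is controlled by Lemma \ref{lem:null}, which is a form of a theorem of Raz on intersecting lines \cite{Raz}. A related irreducibility theorem, for the realisations with fixed generic edge lengths, is due to Lubbes, Makhul, Schicho and Warren \cite{LMSW}. Here we must control non-generic realisations as well.

The paper is organised as follows. Section \ref{sec:special} defines special positions and the structures used to describe them. Section \ref{sec:prelim} contains the counting lemmas and shows that structures with no rigid part have no special condition. Section \ref{sec:comb} deals with the plane and the fixed sphere, Section \ref{sec:exp} with the expanding sphere, and Section \ref{sec:cont} with continuous motions. Section \ref{sec:concl} has some concluding remarks.

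\section{Special positions}\label{sec:special}

We work over $\C$ unless stated otherwise, and write $n=|V|$. A \emph{stress} of $G$ at $p:V\to\C^3\setminus\{0\}$ is a symmetric $V\times V$ matrix $\Omega$ such that $\Omega_{uv}=0$ for distinct non-adjacent $u,v$, and $\sum_v\Omega_{uv}p_v=0$ for all $u$. Let $s(G,p)$ be the dimension of the space of stresses. Dividing each $p_v$ by a scalar $h_v$ replaces $\Omega_{uv}$ by $h_uh_v\Omega_{uv}$. So $s(G,p)$ depends only on the points of $\PP^2$, and it is invariant under $PGL_3$.

For $p_v=(x_v,y_v,1)$ the stresses are the row dependencies of the planar rigidity matrix. For $p_v$ on the sphere $\Sp=\{x:x\cdot x=1\}$ they are those of the spherical rigidity matrix (see \cite{SW}). We call $|E|-s(G,p)$ the \emph{rank} of $(G,p)$, and denote its generic value by $r(G)$.

An irreducible hypersurface $H\subset(\PP^2)^V$ is \emph{special} for $G$ if the rank is less than $r(G)$ on $H$. Special hypersurfaces are invariant under the connected group $PGL_3$, so they can be studied in the affine plane $\C^2$. We do this in Sections \ref{sec:prelim} and \ref{sec:comb}. At a generic point of any hypersurface the joints are distinct, since a coincidence has codimension two.

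We use the following standard facts \cite{Lam,JJ}.
\begin{itemize}
\item A graph is \emph{independent}, meaning $r(G)=|E|$, if and only if every set $T$ of at least two vertices spans at most $2|T|-3$ edges.
\item If $v$ has degree three in an independent graph, then $G-v+ab$ is independent for some non-adjacent neighbours $a,b$ of $v$.
\item A \emph{circuit} is a minimal dependent graph. Equivalently, it has $2n-2$ edges and every proper subset $T$ with $|T|\ge2$ spans at most $2|T|-3$. Its minimum degree is three.
\item The \emph{$M$-components} of $G$ are the subgraphs formed by the connected components of its rigidity matroid. Thus an edge in no circuit is an $M$-component. They are rigid, two of them share at most one vertex, and their vertex sets $V_j$ satisfy $\sum_j(2|V_j|-3)=r(G)$.
\end{itemize}

\subsection{Trusses}

A \emph{truss} $\B$ on $V$ is a family of subsets of $V$, called \emph{bodies}, each of size at least two and pairwise sharing at most one vertex. A body of size two is a \emph{bar}, so a graph is a truss of bars. The \emph{restriction} $\B|T$ consists of the sets $B\cap T$ of size at least two. Put
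\[
 i(T)=\sum_{B\in\B}\max\{2|B\cap T|-3,\,0\}.
\]
A set $T$ with $|T|\geq2$ is \emph{tight} if $i(T)=2|T|-3$, and \emph{crossing} if it lies in no body. We say that $\B$ is
\begin{itemize}
\item \emph{sparse} if $i(T)\le 2|T|-3$ whenever $|T|\ge2$;
\item \emph{loose} if it is sparse and has no tight crossing set;
\item a \emph{Baranov truss} if it is sparse and $V$ is its only tight crossing set.
\end{itemize}
The last name comes from mechanism theory. The triangle is the only Baranov truss on three vertices. Other examples are $K_{3,3}$, and two bodies of size three joined by three disjoint bars.

A \emph{filling} of $\B$ is a union of minimally rigid graphs, one on each body. It has $i(V)$ edges, and at most $i(T)$ of them lie in $T$. So fillings of sparse trusses are independent.

Let $p:V\to\C^2$ be injective. A \emph{motion} of $\B$ is a map $w:V\to\C^2$ that is \emph{trivial} on each body, meaning that it agrees there with an infinitesimal isometry. It \emph{strains} the pair $ab$ if $(p_a-p_b)\cdot(w_a-w_b)\ne0$. Each body imposes $2|B|-3$ linear conditions, so the motions form a space of dimension
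\[
 2n-i(V)+s(\B,p)
\]
for some $s(\B,p)\ge0$. This agrees with our earlier notation for graphs. For sparse $\B$ and generic $p$, a filling shows that $s(\B,p)=0$.

\subsection{Pure conditions}

Suppose that $\B$ is sparse with $m$ bodies and that $V$ is tight. Let $b(u)$ be the number of bodies containing $u$. An infinitesimal isometry is described by its centre $S\in\C^3$, and two of them agree at $p_u\in\C^3$ exactly when their centres differ by a multiple of $p_u$. Fix a body $B_u\ni u$ for each $u$, set $S_B=0$ for one body, and consider the equations
\[
 S_B-S_{B_u}=a_{u,B}\,p_u\qquad(u\in B,\ B\ne B_u)
\]
in the unknowns $S_B$ and $a_{u,B}$. Tightness gives $\sum_u(b(u)-1)=3(m-1)/2$, so the system is square. Its determinant $P_\B$ is the \emph{pure condition}. It has two properties that we need:
\begin{itemize}
\item[(P1)] $P_\B$ is homogeneous of degree $b(u)-1$ in $p_u$;
\item[(P2)] when the joints are distinct, $P_\B(p)=0$ if and only if $s(\B,p)>0$.
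\end{itemize}
Write $H(\B)$ for its zero set. The pure condition of a graph as defined in \cite{WW83} also satisfies (P1) and (P2), and the proof of Corollary \ref{cor:pure} uses nothing else about it.

\section{Preliminary observations}\label{sec:prelim}

\subsection{Counting and merging}

The \emph{weight} of a vertex is $\delta(v)=i(V)-i(V-v)$. Each bar at $v$ contributes $1$ to it, and each larger body contributes $2$. Hence $\sum_v\delta(v)\le2i(V)$.

\begin{lemma}\label{lem:count}
\begin{itemize}
\item[(a)] If $\B$ is loose and $ab$ is a crossing pair, then a filling together with $ab$ is independent. So at generic $p$ some motion strains $ab$.
\item[(b)] If $\B$ is loose, or is a Baranov truss with $n\ge4$, then three vertices that pairwise share a body lie in one body.
\item[(c)] If $\B$ is a Baranov truss with $n\geq 4$, then every $\B|(V-v)$ is loose, every vertex has weight at least three, and at least six vertices have weight three.
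\end{itemize}
\end{lemma}
\begin{proof}
For (a), every set containing $a$ and $b$ is crossing, and so spans at most $2|T|-4$ edges of the filling. In (b), the three vertices would otherwise form a tight crossing set.

The first claim of (c) is immediate. If $V-v$ were a body, then $v$ would lie on two bars, contradicting (b). So $i(V-v)\le2n-6$ and $\delta(v)\ge3$. Finally $\sum_v(4-\delta(v))\ge6$.
\end{proof}

In particular every vertex of a Baranov truss lies in at least two bodies. A vertex of weight three lies either on three bars, or on one bar and one larger body.

Let $\B$ be sparse but not loose, and let $W$ be a minimal tight crossing set. Then $\F=\B|W$ is a Baranov truss. To \emph{merge} $\F$, replace the bodies that meet $W$ in at least two vertices by their union $U$.

\begin{lemma}\label{lem:merge}
Merging $\F$ gives a sparse truss $\B'$ with the same value of $i(V)$. Each vertex of $U\setminus W$ lies in just one merged body. For injective $p$, the motions of $\B'$ are the motions of $\B$ that are trivial on $W$, and
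\[
 \max\{s(\F,p),s(\B',p)\}\le s(\B,p)\le s(\F,p)+s(\B',p).
\]
\end{lemma}
\begin{proof}
Summing over the merged bodies gives
\[
 i(U)\ge\sum(2|B|-3)=i(W)+2\sum|B\setminus W|\ge 2|U|-3 .
\]
Equality must hold throughout. So the sets $B\setminus W$ are disjoint, and all other bodies meet $U$ in at most one vertex.

Let $i'$ be the count for $\B'$. It equals $i$ on sets that contain $U$ or meet it in at most one vertex. If $|T\cap U|\ge2$, then
\[
 i'(T)\le i'(T\cup U)-2|U\setminus T|\le 2|T|-3 .
\]
So $\B'$ is sparse.

Every motion of $\F$ extends uniquely to a motion of the merged bodies on $U$, and trivial motions extend to trivial ones. This gives the description of the motions of $\B'$. Restriction to $W$ then shows that $s(\B',p)\le s(\B,p)\le s(\B',p)+s(\F,p)$. The remaining bodies impose at most $\sum(2|B|-3)$ further conditions, which gives $s(\B,p)\ge s(\F,p)$.
\end{proof}

Merge repeatedly, in any order, until the truss is loose. We call the Baranov trusses merged along the way the \emph{pieces} of $\B$. Different pieces have different vertex sets, because a set is never crossing again once it has been merged. If $V$ is tight, the process ends with the single body $V$.

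\subsection{Loose trusses}

Let $\mathbb M$ be the space of $2\times2$ matrices. Call $z,z'\in\mathbb M$ a \emph{null pair} if $\det(z-z')=0$. For distinct $z_1,\dots,z_k$, let $N(z_1,\dots,z_k)$ be the set of matrices forming a null pair with each of them.

The vector $\hat z=(1,z,\det z)$ is isotropic for the nondegenerate form $\det z-ab$ on the space of triples $(a,z,b)$. Null pairs correspond to orthogonal vectors. Two non-orthogonal isotropic vectors span a nondegenerate plane with no further isotropic direction, and three pairwise non-orthogonal ones span a nondegenerate $3$-space. Taking orthogonal complements gives the following.
\begin{itemize}
\item[(N1)] $N(z_1)$ is irreducible of dimension three. The set $N(z_1,z_2)$ has dimension at most two, and is irreducible if $z_1,z_2$ is not a null pair.
\item[(N2)] $N(z_1,z_2,z_3)$ has dimension at most one unless all three pairs are null. If no pair is null, it is empty or irreducible.
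\end{itemize}

\begin{lemma}[cf.\ \cite{Raz}]\label{lem:null}
If $G$ is independent, then the injective maps $z:V\to\mathbb M$ taking every edge to a null pair form a variety of dimension at most $4n-|E|$.
\end{lemma}
\begin{proof}
Use induction on $n$. Let $Z$ be a component, and forget a vertex $v$ of degree $k\le3$. The generic fibre of $Z$ has dimension at most $4-k$, and we are done, unless $k=3$ and the neighbours of $v$ are pairwise null on $Z$. In that case the fibres have dimension at most two, and the image of $Z$ satisfies the conditions for an independent graph $G-v+ab$. So $\dim Z\le 4(n-1)-(|E|-2)+2=4n-|E|$.
\end{proof}

For a truss $\B$, let $Y(\B)$ be the variety of injective maps $z:V\to\mathbb M$ such that, for each body $B$, the columns of all the differences $z_a-z_b$ with $a,b\in B$ lie on one line through the origin.

\begin{lemma}\label{lem:irred}
If $\B$ is loose, then $Y(\B)$ is irreducible of dimension $4n-i(V)$.
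\end{lemma}
\begin{proof}
Use induction on $n$, the case $n=1$ being trivial. The variety is nonempty, since we may take all second rows to be zero. A body requires a $2\times(2|B|-2)$ matrix to have rank one, which is a condition of codimension $2|B|-3$. So every component $Z$ has dimension at least $4n-i(V)$. By Lemmas \ref{lem:count}(a) and \ref{lem:null}, no crossing pair is null at a generic point of $Z$.

Choose $v$ with $\delta(v)\le3$. By induction $Y'=Y(\B|(V-v))$ is irreducible of dimension $4(n-1)-i(V)+\delta(v)$. Consider the fibre of $Y(\B)$ over a point of $Y'$ at which no crossing pair is null. We claim that it is empty, or irreducible of dimension at most $4-\delta(v)$.

If $v$ lies only on bars, this follows from (N1), (N2) and Lemma \ref{lem:count}(b). A larger body $B\ni v$ confines $z_v$ to an affine plane, determined by $B-v$, in which all pairs are null. If there is also a bar $vk$, then $\det(z_v-z_k)$ is an affine function on this plane. It is nonzero at the points of $B-v$, by Lemma \ref{lem:count}(b), so it cuts out a line or nothing. This proves the claim.

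Comparing dimensions, $Z$ dominates $Y'$, has dimension $4n-i(V)$, and contains the whole generic fibre. So there is only one component.
\end{proof}

\begin{proposition}\label{prop:loose}
If $\B$ is loose, then $s(\B,p)=0$ at a generic point of every hypersurface.
\end{proposition}
\begin{proof}
Given $p$ and $w$, let $q_v$ be $w_v$ rotated through a right angle, and let $z_v$ have rows $p_v$ and $q_v$. Then $w$ is trivial on $B$ exactly when $q_a-q_b=\tau_B(p_a-p_b)$ on $B$ for some scalar $\tau_B$. So motions at injective $p$ give points of $Y(\B)$.

Suppose that $s(\B,p)>0$ on a hypersurface $H$. The pairs $(p,w)$ with $p\in H$ then form a set of dimension at least $(2n-1)+(2n-i(V)+1)$, which is dense in $Y(\B)$ by Lemma \ref{lem:irred}. But $Y(\B)$ contains $(p,0)$ for injective $p\notin H$, a contradiction.
\end{proof}

\section{Combinatorial characterisations}\label{sec:comb}

\subsection{Baranov trusses and circuits}

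We prove the next two theorems together, by induction on the number of vertices.

\begin{theorem}\label{thm:piece}
The pure condition of a Baranov truss $\F$ is irreducible. At a generic point of $H(\F)$ we have $s(\F,p)=1$, and a non-trivial motion strains every crossing pair.
\end{theorem}

\begin{theorem}\label{thm:circuit}
A circuit is infinitesimally rigid at a generic point of every hypersurface.
\end{theorem}

\begin{lemma}\label{lem:step1}
Theorem \ref{thm:circuit} for $n-1$ vertices implies Theorem \ref{thm:piece} for $n$ vertices.
\end{lemma}
\begin{proof}
For the triangle, $P_\F$ is the determinant expressing collinearity and the statement is clear. So let $n\geq4$, let $v$ have weight three, and put $\F'=\F|(V-v)$. If $v$ lies on three bars, call its neighbours $a,b,k$. Otherwise $v$ lies on a bar $vk$ and a larger body $B$, and we choose $a,b\in B-v$. In both cases $ak$ and $bk$ are crossing pairs.

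Let $p'$ be a generic realisation of $V-v$, or a generic point of a hypersurface of such realisations. By Proposition \ref{prop:loose}, $\F'$ has exactly one non-trivial motion $w$ at $p'$, up to scaling and trivial motions. Put $v$ at a point $x$ that is distinct from the other joints and is not collinear with all of $p_a,p_b,p_k$. A motion of $\F$ is then determined by its restriction to $V-v$. So $s(\F,p)\le1$, with equality exactly when $w$ extends to $v$. Write $e_{uu'}=(p_u-p_{u'})\cdot(w_u-w_{u'})$. There are three cases.

\emph{One bar and a larger body.} We may assume that $w=0$ on $B-v$. Then $w$ extends if and only if
\begin{equation}\label{eq:line}
 (x-p_k)\cdot w_k=0 .
\end{equation}

\emph{Three bars, with non-collinear neighbours.} Let $\beta_a,\beta_b,\beta_k$ be the barycentric coordinates of $x$. Then $w$ extends if and only if $\sum_u\beta_u(x-p_u)\cdot w_u=0$, that is,
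\begin{equation}\label{eq:conic}
 e_{ab}\beta_a\beta_b+e_{ak}\beta_a\beta_k+e_{bk}\beta_b\beta_k=0 .
\end{equation}

\emph{Three bars, with collinear neighbours.} Write $p_u=p_0+t_uf$, and let $(\gamma_u)$ be the affine dependency of the three points. Then $w$ extends if and only if $\sum_u\gamma_u(x-p_u)\cdot w_u=0$. Suppose this holds for all $x$. Then $\sum\gamma_uw_u=0$, so $w_u=w_0+t_ug$ for some vectors $w_0,g$. Also $0=\sum\gamma_up_u\cdot w_u=(f\cdot g)\sum\gamma_ut_u^2$, so $f\cdot g=0$.

In all three cases, if $w$ extends for generic $x$ then $e_{ak}=e_{bk}=0$.

We claim that every component of $H(\F)$ dominates the space of realisations of $V-v$. Otherwise some component has the form $H'\times\C^2$, and $e_{ak}=e_{bk}=0$ at a generic point of the hypersurface $H'$. Choose a filling $G_0$ of $\F$ in which the neighbours of $v$ are exactly $a,b,k$, and put
\[
 C=G_0-v+ak+bk .
\]
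This graph has $2(n-1)-2$ edges. Let $T$ be a proper subset of $V-v$. If $T$ contains $a,b,k$, then the proper crossing set $T+v$ spans at most $2|T|-2$ edges of $G_0$, so $T$ spans at most $2|T|-3$ edges of $C$. If $T$ contains just one of the two new edges, then $T$ is crossing and the same bound holds. For other $T$ it is clear. Hence $C$ is a circuit. But $w$ is a non-trivial motion of $C$ at a generic point of $H'$, contradicting Theorem \ref{thm:circuit}. This proves the claim.

For generic $p'$, Lemma \ref{lem:count}(a) shows that $w$ strains every crossing pair in $V-v$. So (\ref{eq:line}) is a line and (\ref{eq:conic}) is a smooth conic. Together with the claim, this shows that $H(\F)$ is irreducible. By (P1), $P_\F$ has degree one in $p_v$ in the first case and two in the second, so it is not a proper power. Thus $P_\F$ is irreducible.

At a generic point of $H(\F)$ the restriction $p'$ is generic. So $s(\F,p)=1$, and the motion strains every crossing pair avoiding $v$. By Lemma \ref{lem:count}(c), $v$ can be chosen outside any given pair.
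\end{proof}

If $\F$ is a piece on $W\subseteq V$, we regard $H(\F)$ as a hypersurface of realisations of $V$.

\begin{lemma}\label{lem:pieces}
Let $\B$ be sparse, and suppose that Theorem \ref{thm:piece} holds for its pieces. Then the hypersurfaces $H(\F)$ of different pieces are different. At a generic point of an irreducible hypersurface $H$, we have $s(\B,p)=1$ if $H$ is one of them, and $s(\B,p)=0$ otherwise.
\end{lemma}
\begin{proof}
By (P1), the irreducible polynomial $P_\F$ involves exactly the vertices of $\F$. So $H(\F)$ determines the vertex set of the piece, which proves the first statement. The second follows by applying Lemma \ref{lem:merge} to each merge and Proposition \ref{prop:loose} to the final truss.
\end{proof}

\begin{lemma}\label{lem:step2}
Theorem \ref{thm:piece} for at most $n$ vertices implies Theorem \ref{thm:circuit} for $n$ vertices.
\end{lemma}
\begin{proof}
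Suppose that a circuit $C$ has a non-trivial motion $w$ at a generic point of an irreducible hypersurface $H$. Let $X$ be the set of vertices involved in the equation of $H$.

For each edge $e$, the graph $C-e$ is minimally rigid and has the motion $w$. By Lemma \ref{lem:pieces} it has exactly one piece $\F_e$ with $H(\F_e)=H$, and this piece has vertex set $X$. Let $\B_e$ be the truss just before $\F_e$ is merged. Every body $B$ of $\B_e$ spans $2|B|-3$ edges of $C-e$.

All other pieces have only trivial motions at our point. By Lemma \ref{lem:merge}, the earlier pieces show that $w$ is a motion of $\B_e$. The later ones show that $w$ is non-trivial on $X$, since otherwise it would be trivial on $V$. By Theorem \ref{thm:piece}, a pair in $X$ therefore lies in a body of $\B_e$ if and only if $w$ does not strain it. This condition does not depend on $e$.

Fix $e$, and choose $a,b\in X$ lying in a body $B$ of $\B_e$. Let $T\subseteq B$ be minimal such that $T$ contains $a,b$ and spans $2|T|-3$ edges of $C$. Choose an edge $e'$ spanned by $T$, and let $B'$ be the body of $\B_{e'}$ containing $a$ and $b$.

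We have $B'\cap X\subseteq B$. This is clear if $|X|=3$, and otherwise follows from the previous paragraph and Lemma \ref{lem:count}(b). Since $X\not\subseteq B$, the set $T\cup B'$ is a proper subset of $V$. It therefore spans at most $2|T\cup B'|-3$ edges of $C$, and so $T\cap B'$ spans at least $2|T\cap B'|-3$. By minimality $T\subseteq B'$. Then the proper subset $B'$ spans $e'$ as well as $2|B'|-3$ edges of $C-e'$, which is impossible in a circuit.
\end{proof}

Lemmas \ref{lem:step1} and \ref{lem:step2} prove Theorems \ref{thm:piece} and \ref{thm:circuit}.

\subsection{Arbitrary graphs}

The vertex sets of the $M$-components of $G$ form a truss $\B(G)$ with $i(V)=r(G)$. Every filling of it has $r(G)$ edges and the same closure as $G$, so it is independent. For any $T$ we can choose a filling with $i(T)$ edges inside $T$, and hence $\B(G)$ is sparse. The \emph{pieces of $G$} are the pieces of $\B(G)$.

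\begin{theorem}\label{thm:fixed}
The special hypersurfaces of a graph $G$ are exactly the hypersurfaces $H(\F)$, where $\F$ is a piece of $G$. They are pairwise distinct, and the rank at a generic point of each is $r(G)-1$.
\end{theorem}
\begin{proof}
Let $p$ be a generic point of an irreducible hypersurface. By Theorem \ref{thm:circuit}, a motion of $G$ is trivial on every circuit. Two infinitesimal isometries that agree at both ends of an edge are equal, so the motion is trivial on every $M$-component. Hence $G$ and $\B(G)$ have the same motions, and the rank is $r(G)-s(\B(G),p)$. Now apply Lemma \ref{lem:pieces}.
\end{proof}

\begin{corollary}\label{cor:pure}
Let $G$ be minimally rigid with $n\ge3$. Up to a constant,
\[
 P_G=\prod_{\F\text{ a piece of }G}P_\F ,
\]
and the factors are distinct and irreducible. In particular, $P_G$ is irreducible if and only if $G$ has no proper rigid subgraph on at least three vertices.
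\end{corollary}
\begin{proof}
By Theorem \ref{thm:fixed} and (P2), $P_G$ is a product of positive powers of the $P_\F$. Merging $\F$ lowers $b(u)$ by the degree of $P_\F$ in $p_u$. Over the whole process $b(u)$ falls from $\deg_G(u)$ to $1$. So (P1) forces all the exponents to equal one. There is just one piece exactly when $G$ is itself a Baranov truss.
\end{proof}

For example, the triangular prism has three pieces. Its factors say that one triangle is flat, that the other is flat, or that the three connecting bars are concurrent. When $H$ is the collinearity of three given joints, Theorem \ref{thm:fixed} answers the question studied in \cite{JJcol}.

\begin{corollary}\label{cor:real}
Let $G$ be rigid with $n\geq3$. Its infinitesimally rigid realisations in $\R^2$ form a connected set if and only if $G$ has only one $M$-component.
\end{corollary}
\begin{proof}
With one $M$-component there are no pieces. The excluded set then has codimension at least two, and its complement is connected. Otherwise there is a piece $\F$. The real polynomial $P_\F$ does not vanish on the dense set of infinitesimally rigid realisations. It takes both signs there, since it changes sign across the real line or conic found in Lemma \ref{lem:step1}.
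\end{proof}

\section{Expanding spheres}\label{sec:exp}

Now let $p:V\to\Sp$, and allow the radius to vary. This is the uniformly coloured model of \cite{NSTW}. Its infinitesimal motions are the solutions of
\begin{equation}\label{eq:exp}
 p_v\cdot u_v=\rho\quad(v\in V),\qquad p_a\cdot u_b+p_b\cdot u_a=2\rho\quad(ab\in E).
\end{equation}
Call $\sum_{a,b}\Omega_{ab}$ the \emph{total} of a stress $\Omega$. The row dependencies of (\ref{eq:exp}) are the stresses of total zero. A solution with $\rho=1$, which we call an \emph{expansion}, exists exactly when every stress has total zero. An irreducible hypersurface of $\Sp^V$ is \emph{special on the expanding sphere} if the rank of (\ref{eq:exp}) drops on it. Write $\tilde H(\F)$ for the preimage of $H(\F)$ in $\Sp^V$.

\begin{lemma}\label{lem:sign}
Let $Z$ be $\Sp^V$ or one of the varieties $\tilde H(\F)$. Then $Z$ is irreducible. If a graph has a nonzero stress at a generic point of $Z$, then it has one with nonzero total.
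\end{lemma}
\begin{proof}
Let $p$ be a generic point of a component of $Z$. The spherical realisations projectively equivalent to $p$ are
\begin{equation}\label{eq:orbit}
 v\mapsto gp_v/h_v,\qquad g\in GL_3,\quad h_v^2=gp_v\cdot gp_v\ne0 .
\end{equation}
The functions $gp_v\cdot gp_v$ are pairwise non-proportional irreducible polynomials in $g$. So the square-free monomials in the $h_v$ are linearly independent over $\C(g)$, and the family (\ref{eq:orbit}) is irreducible. It consists of smooth points of $Z$ and contains every realisation obtained from $p$ by sign changes. Thus it meets every component, and $Z$ is irreducible.

A nonzero stress $\Omega$ at $p$ has a nonzero off-diagonal entry. The corresponding stress at (\ref{eq:orbit}) has total $\sum\Omega_{ab}h_ah_b$, which is therefore not identically zero. The dimension of the stress space is constant on the family, so the conclusion holds on a dense open subset of $Z$.
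\end{proof}

For a circuit $C$, let $D(C)$ be the closure of the set of spherical realisations at which $s(C,p)=1$ and the stress has total zero.

\begin{lemma}\label{lem:dead}
$D(C)$ is an irreducible hypersurface. Let $v$ have degree three in $C$, and place the other vertices generically. Then the positions of $v$ in $D(C)$ form an irreducible curve through its three neighbours. For $C=K_4$ this is a circle. Otherwise the curve lies in no plane, and the expansion of $C-v$ strains some pair of neighbours of $v$.
\end{lemma}
\begin{proof}
Where $s(C,p)=1$, the total is a section of a line bundle, and it is nonzero by Lemma \ref{lem:sign}. So every component of $D(C)$ is a hypersurface. Let $1,2,3$ be the neighbours of $v$. The graph $C-v$ is minimally rigid.

\emph{Step 1: no component has the form $H'\times\Sp$.} Suppose that one does, and take a generic point of $H'$. If $C-v$ has a nonzero stress there, then Theorem \ref{thm:fixed} and Lemma \ref{lem:sign} give one with nonzero total. This is also a stress of $C$, a contradiction.

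So $C-v$ has an expansion $u$, unique up to rotations, and $u$ must extend to $v$ for generic $p_v=x$. Cramer's rule gives $\sum_j\gamma_j(x)p_j=\Delta x$, with $\Delta=\det(p_1,p_2,p_3)$ and $\gamma_j$ linear in $x$. The equations $p_j\cdot u_v=2-u_j\cdot x$ and $x\cdot u_v=1$ then imply
\[
 \sum_j\gamma_j(x)\,(2-u_j\cdot x)=\Delta\qquad(x\in\Sp).
\]
Taking the odd part in $x$ gives
\[
 0=\sum_j\gamma_j(x)=x\cdot\bigl((p_2-p_1)\times(p_3-p_1)\bigr).
\]
So $p_1,p_2,p_3$ lie on an affine line. On $\Sp$ this has codimension at least two, a contradiction.

\emph{Step 2: the curve.} Place $V-v$ at real generic points. Write $x=\sum\beta_jp_j$, and put
\[
 \lambda_{jk}=2-2p_j\cdot p_k,\qquad t_{jk}=p_j\cdot u_k+p_k\cdot u_j-2,
\]
\[
 \sigma=\sum_j\beta_j,\qquad \Lambda=\sum_{j<k}\lambda_{jk}\beta_j\beta_k,\qquad T=\sum_{j<k}t_{jk}\beta_j\beta_k .
\]
The sphere is $\sigma^2-\Lambda=1$, and the equations in Step 1 show that $u$ extends exactly when $(\sigma-1)^2+T=0$. This curve passes through $p_1,p_2,p_3$. If $C=K_4$, then $T=0$ and the curve is the circle $\sigma=1$.

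Suppose that $C\ne K_4$, so that some pair $jk$ is a non-edge. For such a pair, let $\Omega^{jk}$ be the stress of $C-v+jk$ whose $jk$ entry is $1$. For an edge $jk$, put $\Omega^{jk}=0$. Pairing $\Omega^{jk}$ with $u$ shows that $-t_{jk}$ is its total. By Lemma \ref{lem:sign}, $t_{jk}\ne0$ exactly for the non-edges. In particular $T\ne0$, which is the last assertion of the lemma.

It remains to show that the curve, which has bidegree $(2,2)$ on the projective quadric, is reduced and irreducible. It then lies in no plane, and $D(C)$ is irreducible by Step 1.

\emph{Step 3: consequences of a splitting.} Suppose that the curve splits. It is real, and complex conjugation exchanges the two rulings of the sphere. So if it contains a line, it contains one from each ruling. In all cases it is therefore a sum of two plane sections, and some quadric in the pencil is a pair of planes.

Homogenise, using $\eta=\sigma-1$ as the fourth coordinate. Then for some $\tau$ the form
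\[
 (1-\tau)\eta^2+2\tau\sigma\eta+T-\tau\Lambda
\]
has rank at most two. The forms $T$ and $\Lambda$ have no square terms. If $\tau=1$, then $\sigma$ divides $T-\Lambda$, which forces $T=\Lambda$. If $\tau\ne1$, then $\tau^2\sigma^2-(1-\tau)(T-\tau\Lambda)$ is a square, necessarily of $\tau(\pm\beta_1\pm\beta_2\pm\beta_3)$. In both cases, after relabelling,
\[
 T=\tau\Lambda+\kappa\beta_3(\beta_1+\beta_2)
\]
for a scalar $\kappa$, and $\tau\ne0$ because $T\neq0$. Hence $12$ is a non-edge, and
\begin{equation}\label{eq:rel}
 \lambda_{12}(t_{13}-t_{23})=t_{12}(\lambda_{13}-\lambda_{23}).
\end{equation}

\emph{Step 4: a contradiction.} Since the points are generic, (\ref{eq:rel}) is an identity. Apply it to the family (\ref{eq:orbit}). Put $Q_{jk}=gp_j\cdot gp_k$ and $f_{jk}=\sum_{a,b}\Omega^{jk}_{ab}h_ah_b$. Then $t_{jk}=-f_{jk}/(h_jh_k)$ and $\lambda_{jk}=2-2Q_{jk}/(h_jh_k)$. So (\ref{eq:rel}) becomes
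\[
 (h_1h_2-Q_{12})(h_2f_{13}-h_1f_{23})=f_{12}\,(h_1Q_{23}-h_2Q_{13}).
\]
The quantities $h_1,h_2,h_3,Q_{12},Q_{13},Q_{23}$ are algebraically independent. The square-free monomials in the remaining $h_a$ are linearly independent over the field they generate.

Compare the coefficients of $h_a$, and of $h_ah_b$, for distinct $a,b\notin\{1,2,3\}$. In each $f_{jk}$ these coefficients involve only $h_1,h_2,h_3$. The variable $Q_{23}$ occurs only on the right, so the coefficients in $f_{12}$ vanish. Thus the off-diagonal entries of $\Omega^{12}$ lie within $\{1,2,3\}$. As $p_1,p_2,p_3$ are linearly independent, $\Omega^{12}=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:exp}
Let $G$ be a graph and let $\nu=|E|-r(G)$. Its special hypersurfaces on the expanding sphere are as follows.
\begin{itemize}
\item[(a)] If $\nu=0$, there are none.
\item[(b)] If $\nu=1$, they are the $\tilde H(\F)$ for the pieces $\F$ of $G$, together with $D(C)$ for the unique circuit $C$ of $G$.
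\item[(c)] If $\nu\ge2$, they are the $\tilde H(\F)$ for the pieces $\F$ of $G$.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:sign}, the space of stresses of total zero has generic dimension $\max\{\nu-1,0\}$. On $\tilde H(\F)$ it has dimension $\nu$, by the same lemma and Theorem \ref{thm:fixed}. So $\tilde H(\F)$ is special exactly when $\nu\ge1$.

On any other irreducible hypersurface $H$ we have $s(G,p)=\nu$ generically. So $H$ is special exactly when $\nu\ge1$ and every stress has total zero. By Theorem \ref{thm:circuit} and Lemma \ref{lem:dead}, this forces $H=D(C)$ for every circuit $C$ of $G$. This proves (a) and (b).

For (c), take a minimal subgraph $G_1$ with $|E(G_1)|-r(G_1)=2$. All its edges lie in circuits and $|E(G_1)|\le2|V(G_1)|-1$, so it has a vertex $v$ of degree three. Deleting $v$ lowers the rank by at least two. Hence $G_1$ has a circuit $C'$ avoiding $v$, as well as a circuit $C$ in which $v$ has degree three. The equation of $D(C)$ involves $p_v$ and that of $D(C')$ does not, so these hypersurfaces differ.
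\end{proof}

\section{Continuous motions}\label{sec:cont}

We now ask whether the infinitesimal motions found above extend to continuous ones. In this section all realisations and motions are real.

\begin{lemma}\label{lem:follow}
Let $\Gamma\subset\Sp$ be an irreducible curve that lies in no plane and contains linearly independent real points $p_1,p_2,p_3$. Suppose that these points move analytically, with $p_j(t)$ on the sphere of radius $R(t)$ about the origin. Suppose also that infinitely many points $x\in\Gamma$ can move on the same spheres, for small $t\geq0$, keeping their distances to all three. Then the distances between $p_1(t),p_2(t),p_3(t)$ are constant.
\end{lemma}
\begin{proof}
The equations $x(t)\cdot p_j(t)=R(t)^2-1+x\cdot p_j$ give $x(t)=\phi_t(x)$, for an affine map $\phi_t$ depending analytically on $t$. The identity
\[
 |\phi_t(x)-p_j(t)|^2=|x-p_j|^2
\]
holds for infinitely many $x\in\Gamma$, and hence on all of $\Gamma$. Taking $x=p_j$ gives $\phi_t(p_j)=p_j(t)$.

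Let $M$ be the linear part of $\phi_t$ and put $A=M^{\top}M-I$. Then $(x-p_j)^{\top}A(x-p_j)=0$ on $\Gamma$ for each $j$. The difference of two of these equations is affine in $x$, so it vanishes identically. Thus $A(p_j-p_k)=0$, as required.
\end{proof}

\begin{theorem}\label{thm:mech}
Let $G$ be generically rigid on the fixed sphere, or on the expanding sphere, with $n\geq4$. In the second case, assume that $G$ does not have a copy of $K_4$ as its unique circuit. Then the realisations on the unit sphere that admit a non-trivial continuous motion, in the corresponding model, form a set of codimension at least two.
\end{theorem}
\begin{proof}
The set is semialgebraic over $\mathbb Q$, and consists of infinitesimally flexible realisations. If the statement fails, it therefore contains a real generic point $p$ of a special hypersurface $H$, together with a neighbourhood of $p$ among the real points of $H$.

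Suppose first that $H=\tilde H(\F)$, where $\F$ is a piece on $W$. In the expanding model $G$ has a circuit, and this fixes the radius by Theorem \ref{thm:circuit} and Lemma \ref{lem:sign}. The $M$-components and all other pieces are infinitesimally rigid at $p$. So the motion keeps each body of $\F$ rigid and changes the shape of $W$. This is impossible if $\F$ is a triangle.

Otherwise let $v$ have weight three in $\F$. The points of $W-v$ are generic, so up to rotations $\F|(W-v)$ moves along a smooth curve, and every crossing distance varies along it. Infinitely many positions $x$ of $v$ on the line (\ref{eq:line}) or the conic (\ref{eq:conic}) can follow this motion.

If $v$ lies on three bars, the conic is transversal to $x\cdot x=0$, by genericity and projective invariance. Its preimage in $\Sp$ is therefore an irreducible curve of genus one, which lies in no plane. This contradicts Lemma \ref{lem:follow}.

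If $v$ lies on a bar $vk$ and a larger body $B$, hold $B$ fixed. Two nearby positions of $v$ on the great circle through $p_k$ confine $k$ to two distinct circles that are tangent at $p_k$. So $k$ cannot move, again a contradiction.

By Theorem \ref{thm:exp}, the remaining case is that $H=D(C)$ with $C\ne K_4$, and $H$ is not of the form $\tilde H(\F)$ for a piece $\F$. Then $(G,p)$ is infinitesimally rigid on the fixed sphere, so the radius varies. Let $v$ have degree three in $C$. Up to rotations, the generic framework $C-v$ moves along a smooth curve parametrised by the radius. Infinitely many positions of $v$ follow this motion, and Lemmas \ref{lem:dead} and \ref{lem:follow} give a contradiction.
\end{proof}

The exception is necessary. Four concyclic joints satisfy a single condition, and they fit on every larger sphere.

\section{Concluding remarks}\label{sec:concl}

1) Our classification is complete only in codimension one. By Theorem \ref{thm:mech}, almost all overconstrained mechanisms lie in higher codimension, and we do not classify them. It would be interesting to describe the components of codimension two.

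\medskip\noindent
2) Corollary \ref{cor:pure} has no direct analogue in three dimensions. The only proper rigid subgraphs of $K_{4,6}$ are single vertices and edges. Yet it becomes infinitesimally flexible both when its ten joints lie on a quadric and when the four joints of its smaller part are coplanar \cite{BR,WW83}.

\medskip\noindent
3) On the $2$-sphere we have treated a fixed radius and one variable radius. With several independent radii, as in \cite{NSTW}, a coincidence between two radii is a new kind of condition. A classification of the special hypersurfaces in that setting, or for frameworks with forced symmetry, remains to be found.

\end{document}
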